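\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A Nordhaus-Gaddum product inequality for $q$]
{A sharp Nordhaus-Gaddum product inequality\\ for the minimum number of distinct eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q(G)$ be the minimum number of distinct eigenvalues of a real symmetric
matrix with graph $G$. We determine asymptotically how large $q(G)$ and $q(G^c)$
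can be simultaneously. If $G$ has $n$ vertices and $q(G)\ge q(G^c)$, then
$q(G)(q(G^c)-1)\le(1+o(1))n$, and this is best possible throughout the range
$2\le q(G^c)\le\sqrt n$. Hence every graph or its complement has
$q\le(1+o(1))\sqrt n$, and for large $n$ we have $q(G)q(G^c)\le2n$, with equality
only for paths and their complements.
\end{abstract}
\maketitle

\section{Introduction}

For a finite simple graph $G$, write $S(G)$ for the set of real symmetric
matrices whose nonzero off-diagonal entries are exactly those indexed by the edges
of $G$. The inverse eigenvalue problem for $G$ asks which spectra occur in $S(G)$.
One of its basic invariants is
\[
q(G)=\min\{q(A)\colon A\in S(G)\},
\]
where $q(A)$ counts the distinct eigenvalues of $A$; see~\cite{Ahmadi,SSP}.

Nordhaus and Gaddum~\cite{NG} studied both the sum and the product of the chromatic
numbers of a graph $G$ and its complement $G^c$. Levene, Oblak and
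\v Smigoc~\cite{LOS} raised the corresponding question for $q$. They conjectured
that, apart from four small graphs,
\begin{equation}\label{eq:sum}
q(G)+q(G^c)\le|G|+2,
\end{equation}
and proved this for trees, for unicyclic graphs, for graphs with $q(G)\le4$ and for
graphs of order at most $7$. In each of these families one of the two terms is
bounded. The same is true of cographs, which have $q\le4$~\cite{cographs}, and of
the graphs with bipartite complement studied in~\cite{bip}.

Inequality~\eqref{eq:sum} is an equality for long paths, but it says little when
both terms are large. For example, it permits $q(G)=q(G^c)=|G|/2$. Our main result
shows that the true boundary is a hyperbola.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $n_0$ such that every graph $G$ of order $n\ge n_0$
with $q(G)\ge q(G^c)$ satisfies
\[
q(G)\,\bigl(q(G^c)-1\bigr)\le(1+\eps)\,n .
\]
\end{theorem}

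Neither the constant nor the term $-1$ can be improved. In fact, the theorem solves
the extremal problem asymptotically in its whole range.

\begin{corollary}\label{cor:frontier}
As $n\to\infty$, uniformly over the integers $2\le t\le\sqrt n$,
\[
\max\{q(G)\colon |G|=n,\ q(G^c)\ge t\}=(1+o(1))\,\frac n{t-1}.
\]
Moreover, the maximum of $\min\{q(G),q(G^c)\}$ over graphs of order $n$ is
$(1+o(1))\sqrt n$.
\end{corollary}

It also gives an exact inequality.

\begin{corollary}\label{cor:product}
For every graph $G$ of sufficiently large order,
\[
q(G)\,q(G^c)\le2|G|,
\]
with equality if and only if $G$ or $G^c$ is a path.
\end{corollary}

For large graphs, \eqref{eq:sum} follows from Corollary~\ref{cor:product} in one
line. In the other direction, \eqref{eq:sum} bounds the product only by
$(|G|+2)^2/4$. All our results concern large graphs, and we have not tried to make
$n_0$ small.

In Section~\ref{sec:con} we build matrices with few eigenvalues one vertex at a
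time. In Section~\ref{sec:large} we bound $q(G^c)$ up to an additive constant
whenever $q(G)\ge\sqrt{|G|}$, and in Section~\ref{sec:linear} we find the correct
constant when $q(G)$ is linear in $|G|$. Section~\ref{sec:proof} combines the two
bounds and gives the extremal examples.

\subsection{Notation}

We write $N(v)$ for the neighbourhood of $v$ and $G[W]$ for the subgraph induced on
$W$. The common neighbours of $v$ and $v$ are just the neighbours of $v$, and the
phrase ``any two vertices'' includes this case. The spectrum $\sigma(A)$ is a
multiset, and unions of spectra add multiplicities. For $T\subseteq W$ we identify
$\R^T$ with the vectors of $\R^W$ supported in $T$.

A subspace $E\subseteq\R^W$ is \emph{determined on} $T$ if no nonzero vector of $E$
vanishes on $T$. It is \emph{robust on} $N$ if every nonzero vector of $E$ has at
least two nonzero entries in $N$. For nonempty $N$, this says that $E$ is determined
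on $N\setminus\{z\}$ for all $z\in N$. Both properties are open among subspaces of a
given dimension.

Logarithms are natural, and $\tO(f)$ means $f\cdot(\log n)^{O(1)}$, where $n=|G|$.

\subsection{Preliminaries}

A matrix $A\in S(G)$ has the \emph{Strong Spectral Property} (SSP)~\cite{SSP} if no
nonzero symmetric matrix $X$ supported on the pairs of distinct nonadjacent vertices
commutes with $A$. Since $\tr([Y,A]X)=\tr(Y[A,X])$, this holds if and only if the
following linear map is onto: it sends a skew-symmetric matrix $Y$ to the entries of
$[Y,A]$ at those pairs. Let $q_S(G)$ be the least value of $q(A)$ over matrices
$A\in S(G)$ with the SSP. Then $q(G)\le q_S(G)$.

\begin{theorem}[\cite{SSP}]\label{thm:ssp}
A direct sum of two matrices with the SSP and disjoint spectra has the SSP. If
$G'$ is a spanning subgraph of $G$ and $A'\in S(G')$ has the SSP, then some
$A\in S(G)$ with the SSP has $\sigma(A)=\sigma(A')$.
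\end{theorem}

In particular, adding one vertex increases $q_S$ by at most one.

\begin{theorem}[\cite{MS}]\label{thm:ms}
If $G$ is connected, then any $|G|$ distinct real numbers are the eigenvalues of a
matrix in $S(G)$ none of whose eigenvectors has a zero entry.
\end{theorem}

We use three further facts about $q$. First, if two vertices are joined by a unique
shortest path and it has $d$ edges, then $q(G)\ge d+1$~\cite{Ahmadi}. Second,
$q(G)=|G|$ exactly when $G$ is a path, and $q(P_n^c)=2$ for $n\ge6$~\cite{LOS}.
Third, replacing a vertex $v$ by $d$ pairwise nonadjacent copies increases $q$ by
at most one, as in~\cite[Section~2]{LOS}. Indeed, give each copy the diagonal entry
$a_{vv}$ and the off-diagonal entries of $v$ divided by $\sqrt d$. The new matrix is
similar to $A\oplus a_{vv}I_{d-1}$.

Finally, the Chernoff bound for sampling without replacement~\cite{Hoeffding} and a
union bound give the following.

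\begin{lemma}\label{lem:sample}
Let $n$ be large, and suppose that each vertex of $U$ has at least $\beta|X|$
neighbours in $X$. If $\beta^{-1}(\log n)^2\le d\le|X|$, then $X$ has a subset of
size $d$ in which each vertex of $U$ has at least $\beta d/2$ neighbours.
\end{lemma}

\section{Constructions}\label{sec:con}

The first lemma is a version of the Augmentation Lemma of Barrett et
al.~\cite{minors} that keeps track of the new eigenvector.

\begin{lemma}\label{lem:aug}
Let $B$ be a symmetric matrix with the SSP, indexed by $W$. Let $\lambda\in\R$ and
$E=\ker(\lambda I-B)$. Suppose that $c=(\lambda I-B)w$ is nonzero and that $E$ is
determined on the support $N$ of $c$. Then for all small $\tau>0$ there is a matrix
$B_\tau$ with the SSP and spectrum $\sigma(B)\cup\{\lambda\}$, whose graph is that
of $B$ with a new vertex joined to $N$. As $\tau\to0$:
\begin{enumerate}
\item $B_\tau\to B\oplus[\lambda]$, and the new column, restricted to $W$, is
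$\tau(c+o(1))$;
\item the $\lambda$-eigenspace of $B_\tau$ has a basis whose restrictions to $W$
tend to a basis of $E\oplus\R w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a skew-symmetric matrix $Y$ and a vector $z\in\R^W$, put
\[
B^Y=e^YBe^{-Y},\qquad Z=\begin{pmatrix}0&z\\-z^T&0\end{pmatrix},\qquad
M=e^{\tau Z}\bigl(B^Y\oplus[\lambda]\bigr)e^{-\tau Z}.
\]
The last column of $M$, restricted to $W$, equals $\tau g(Y,z,\tau)$, where $g$ is
smooth and $g(Y,z,0)=(\lambda I-B^Y)z$. Let $\Phi_\tau(Y,z)$ list first the entries
of $M$ at the non-edges of the graph of $B$, and then the entries of $g$ outside
$N$. We have $\Phi_0(0,w)=0$.

The derivative of $\Phi_0$ at $(0,w)$ is onto. Indeed, the first group of entries
does not involve $z$, and its derivative in $Y$ is onto by the SSP. The derivative
of the second group in $z$ has as its range the projection of $E^\perp$ to
$\R^{W\setminus N}$. This is all of $\R^{W\setminus N}$, because no nonzero vector
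of $E$ is supported in $W\setminus N$.

By the implicit function theorem, $\Phi_\tau$ has zeros $(Y_\tau,z_\tau)\to(0,w)$
at which its derivative is onto. Let $B_\tau$ be the corresponding matrix $M$. For
small $\tau>0$ it has the stated graph and spectrum, and (1) holds. Varying $Y$ and
$z$ moves $M$ within its orthogonal similarity class, so surjectivity of the
derivative gives the SSP. The $\lambda$-eigenspace is spanned by the vectors
$e^{\tau Z}(e^{Y_\tau}v,0)$, for $v$ in a basis of $E$, and by
$\tau^{-1}e^{\tau Z}(0,1)$. Their restrictions to $W$ tend to $v$ and to $w$, and
$w\notin E$ since $c\ne0$.
\end{proof}

We will choose $c$ generically, so as to keep later steps possible. This follows the
idea of the sequential construction of orthogonal representations by Lov\'asz, Saks
and Schrijver~\cite{LSS}.

\begin{lemma}\label{lem:step}
Let $B$ have the SSP, and let $\lambda I-B$ be positive or negative semidefinite,
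with kernel $E$ of dimension $m\ge0$. Suppose that $E$ is robust on
$N\ne\emptyset$. Let $\mathcal T$ be a family of sets $T$ such that $E$ is
determined on $T$ and $|N\cap T|>m$. Then $w$ can be chosen in Lemma~\ref{lem:aug}
so that $c$ has support $N$ and, for small $\tau$, the $\lambda$-eigenspace of
$B_\tau$ is determined on every $T\in\mathcal T$.
\end{lemma}

\begin{proof}
Let $\mathcal C=E^\perp\cap\R^N$. No coordinate $z\in N$ vanishes identically on
$\mathcal C$, since otherwise a vector of $E$ would restrict to $e_z$ on $N$.

Let $Q$ be the Moore--Penrose inverse of $\lambda I-B$, which is definite on
$E^\perp$. For $T\in\mathcal T$, let $\mathcal C_T$ be the subspace of those
$c\in\mathcal C$ for which $Qc$ agrees on $T$ with a vector of $E$. As
$|N\cap T|>m$, there is a nonzero $c\in E^\perp\cap\R^{N\cap T}$. If $Qc$ agreed
with $v\in E$ on $T$, then $c^TQc=c^Tv=0$, which is impossible. So
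$\mathcal C_T\ne\mathcal C$.

Choose $c\in\mathcal C$ with support $N$ and outside every $\mathcal C_T$, and put
$w=Qc$. Then $E\oplus\R w$ is determined on each $T$, and we apply
Lemma~\ref{lem:aug}(2).
\end{proof}

\begin{corollary}\label{cor:order}
Let $B\in S(G[W])$ have the SSP, and let $v_1,\dots,v_r$ be distinct vertices
outside $W$. Assign to each $v_j$ a number $\lambda_j$ which is the largest or the
smallest element of $\sigma(B)\cup\{\lambda_1,\dots,\lambda_r\}$. Let $m_l$ be the
multiplicity of $\lambda_l$ in $\sigma(B)\cup\{\lambda_1,\dots,\lambda_{l-1}\}$.
Suppose that
\begin{enumerate}
\item $\ker(\lambda_jI-B)$ is robust on $N(v_j)\cap W$ for every $j$; and
\item if $l\le j$ and $\lambda_l=\lambda_j$, then $v_l$ and $v_j$ have at least
$m_l+2$ common neighbours in $W\cup\{v_1,\dots,v_{l-1}\}$.
\end{enumerate}
Then some matrix in $S(G[W\cup\{v_1,\dots,v_r\}])$ has the SSP and spectrum
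$\sigma(B)\cup\{\lambda_1,\dots,\lambda_r\}$.
\end{corollary}

\begin{proof}
We add the vertices in order. We maintain the property that, for each $v_j$ not yet
added, the $\lambda_j$-eigenspace is robust on the set $N_j$ of neighbours of $v_j$
among the current vertices. To add $v_l$, apply Lemma~\ref{lem:step} with $N=N_l$
and with $\mathcal T$ consisting of all sets $N_j\setminus\{z\}$, where $j>l$,
$\lambda_j=\lambda_l$ and $z\in N_j$. The other eigenspaces converge to their
previous values as $\tau\to0$, so they remain robust.
\end{proof}

Taking all the $\lambda_j$ equal and larger than the eigenvalues of $B$ gives the
following.

\begin{corollary}\label{cor:cluster}
If any two vertices of $K$ have more than $|K|$ common neighbours in $W$, then
$q_S(G[W\cup K])\le q_S(G[W])+1$.
\end{corollary}

The next lemma uses both ends of the spectrum. For the rest of the paper we put
$\eta=(\log n)^{-3}$.

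\begin{lemma}\label{lem:two}
Fix $0<\delta<1/10$, and let $G$ have large order $n$. Let $U$, $X'$ and $Z$ be
disjoint sets of vertices, and let $U^*\subseteq U$, with
\[
|U^*|\ge n^{0.4},\qquad|X'|\le n^{0.1},\qquad|Z|\le(1-3\delta)|U|.
\]
Suppose that in $G$ each vertex of $U\cup X'\cup Z$ has at most $2\eta|U^*|$
neighbours in $U^*$, and each vertex of $U\cup Z$ has at most $2\eta|U|$ neighbours
in $U$. Then $q_S(G^c[U\cup X'\cup Z])\le2$.
\end{lemma}

\begin{proof}
Put $i_0=\lceil\log n\rceil$ and $i_1=\lceil n^{0.3}\rceil$. List $U$ as
$u_1,u_2,\dots$ by choosing $u_1,\dots,u_{i_1}$ at random from $U^*$, without
repetition, and then ordering the rest of $U$ at random. Consider a pair $(v,i)$
with $i\ge i_0$, where either $v\in U\cup Z$, or $v\in X'$ and $i\le i_1$. Any $j$
specified terms among $u_1,\dots,u_i$ are all adjacent to $v$ in $G$ with
probability at most $(4\eta)^j$. Hence the probability that at least $\delta i/10$
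of these $i$ terms are adjacent to $v$ is at most
$2^i(4\eta)^{\delta i/10}\le n^{-3}$. Also $W=\{u_1,\dots,u_{i_0}\}$ contains an
edge of $G$ with probability at most $4\eta i_0^2=o(1)$. Fix a list for which none
of these events occurs.

Assign the numbers $0$ and $1$ to the vertices of $U$ so that exactly
$\lfloor\delta i\rfloor$ of the first $i$ receive $0$, for every $i$. Insert the
vertices of $X'$ immediately after $u_{i_1}$, with the number $1$. Put those of $Z$
at the end, with the number $0$.

The set $W$ is a clique of $G^c$. Let $B$ be the orthogonal projection onto a
generic subspace of $\R^W$ of codimension $\lfloor\delta i_0\rfloor$. Then
$B\in S(G^c[W])$, and $B$ has the SSP because there are no non-edges. Each
eigenspace of $B$ has dimension $m\le(1-\delta)i_0+1$ and is robust on any $m+1$
coordinates. Every later vertex has at least $(1-\delta/10)i_0$ neighbours in $W$
in the graph $G^c$. So condition (1) of Corollary~\ref{cor:order} holds in $G^c$.

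For condition (2), let $v\notin W$ be preceded by exactly $i$ vertices of $U$, and
let $v'$ be $v$ or a later vertex. Then $v$ and $v'$ have at least
$(1-\delta/5)i$ common neighbours in $G^c$ among $u_1,\dots,u_i$. At most
$(1-\delta/2)i$ vertices before $v$ have the number $1$, since $|X'|=o(i_1)$. At
most $\delta i$ of them have the number $0$ if $v\notin Z$, and at most
$\delta|U|+|Z|\le(1-2\delta)i$ do if $v\in Z$. As $3\delta i/10\ge2$,
Corollary~\ref{cor:order} applies.
\end{proof}

\section{Complements of graphs with \texorpdfstring{$q(G)\ge\sqrt{|G|}$}{large q}}
\label{sec:large}

\begin{definition}
A sequence $K_1,\dots,K_p$ of sets of vertices of $G$ is \emph{admissible} if, for
each $i$, either $|K_i|=1$ or any two vertices of $K_i$ have more than $|K_i|$
common neighbours in $K_1\cup\dots\cup K_{i-1}$. We write $p_G(U)$ for the least
length of an admissible sequence whose union contains $U$.
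\end{definition}

The sets $K_i$ need not be disjoint. Clearly $p_G$ is monotone and subadditive, and
$p_G(U)\le|U|$. By Theorem~\ref{thm:ssp} and Corollary~\ref{cor:cluster}, for every
set $W$ of vertices,
\begin{equation}\label{eq:p}
q_S(G)\le q_S(G[W])+p_G(V(G)\setminus W).
\end{equation}
In particular, $q(G)\le p_G(V(G))$. The following estimate is an application of
dependent random choice; see~\cite{FS}.

\begin{lemma}\label{lem:drc}
Let $0<\beta\le1/2$ and $X\ne\emptyset$. If each vertex of $U$ has at least
$\beta|X|$ neighbours in $X$, then
\[
p_G(U)\le p_G(X)+2\beta^{-11}\frac{|U|}{|X|}+20\beta^{-1}|U|^{1/10}.
\]
\end{lemma}

\begin{proof}
If $\beta^{11}|X|<2$, the bound follows from $p_G(U)\le|U|$. Otherwise, call a pair
of vertices bad if it has fewer than $\beta^{11}|X|$ common neighbours in $X$. Let
$h=|U|\ge1$ and $r=\lceil\log h/(10\log\beta^{-1})\rceil$. Pick $r$ independent
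uniform vertices of $X$, and let $U'$ be the set of their common neighbours in $U$.
The expected size of $U'$ is at least $\beta^rh$. The expected number of bad pairs
in $U'$ is at most $\beta^{11r}h^2/2\le\beta^rh/2$. Deleting a vertex from each bad
pair, we find a subset of $U$ with no bad pair and with at least
$\beta^rh/2\ge\beta h^{9/10}/2$ vertices.

Remove this subset and repeat. Each removal lowers $h^{1/10}$ by at least
$\beta/20$, so $U$ is partitioned into at most $20\beta^{-1}|U|^{1/10}$ such
subsets. Cut each of them into pieces of size
$\lceil\beta^{11}|X|\rceil-1\ge\beta^{11}|X|/2$ and at most one smaller piece.
Append all the pieces to an admissible sequence covering $X$.
\end{proof}

\begin{proposition}\label{prop:large}
For every $\eps>0$ there is a constant $C$ such that every graph $G$ of
sufficiently large order $n$ with $q(G)\ge\sqrt n$ satisfies
\[
q(G^c)\le(1+\eps)\frac n{q(G)}+C.
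\]
\end{proposition}

\begin{proof}
Write $V=V(G)$, $s=q(G)$ and $m=n/s$, so that $1\le m\le\sqrt n$. Fix a small
$\delta>0$, on which all implicit constants may depend. Put
$M=\lceil2\delta^{-12}m\rceil$ and $\theta=(\log n)^{-7}$. For $U\subseteq V$ let
\[
X(U)=\{v\in V\colon v\text{ has at least $2\delta|U|$ neighbours in $U$ in the graph }G\}.
\]
If $|U|\ge s/2$, then
\begin{equation}\label{eq:cheap}
p_G(X)=O(n^{1/4})\quad\text{whenever $X\subseteq X(U)$ and $|X|\le M$.}
\end{equation}
To see this, use Lemma~\ref{lem:sample} to choose $Y\subseteq U$ of size
$\lceil n^{1/4}\rceil$ in which each vertex of $X$ has at least $\delta|Y|$
neighbours. Then apply Lemma~\ref{lem:drc}, noting that $M=O(\sqrt n)$.

\smallskip\noindent\emph{Step 1: removing the part of $G$ that is cheap to cover.}
Start with $U=V$. As long as $|U|\ge s/2$ and one of the following operations is
available, use it to delete a set $U'$ from $U$.

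(a) Suppose $|X(U)|\ge M$. Choose $X\subseteq X(U)$ of size $M$, and let $U'$
consist of the vertices of $U$ with at least $\delta M$ neighbours in $X$. Counting
edges gives $|U'|\ge\delta|U|$. By~\eqref{eq:cheap} and Lemma~\ref{lem:drc},
\[
p_G(U')\le2\delta^{-11}|U'|/M+O(n^{1/4}).
\]

(b) Suppose $G[U]$ has at least $\theta|U|^2$ edges. Choose a nonempty
$U'\subseteq U$ such that $G[U']$ has minimum degree at least $\theta|U|$. By
Lemma~\ref{lem:sample}, there are $Y_1,Y_2\subseteq U'$ of sizes
$\lceil n^{1/3}\rceil$ and $\min\{|U'|,\lceil n^{2/3}\rceil\}$ such that each
vertex of $U'$ has at least $\theta|Y_i|/2$ neighbours in $Y_i$. Apply
Lemma~\ref{lem:drc} to cover $Y_2$ from $Y_1$, and then $U'$ from $Y_2$. This gives
$p_G(U')=\tO(n^{1/3})$.

Each operation deletes at least $\theta|U|$ vertices, so there are $\tO(1)$
operations. Consequently, at all times,
\[
p_G(V\setminus U)\le2\delta^{-11}n/M+\tO(n^{1/3})\le2\delta s .
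\]
Since $s\le p_G(V\setminus U)+|U|$, we always have $|U|\ge(1-2\delta)s$. Thus the
process ends with a set $U$ to which neither operation applies. Fix this $U$ and
put $X=X(U)$, so that $|X|<M$.

\smallskip\noindent\emph{Step 2: the vertices outside $X$, in $G^c$.}
Let $U_1$ consist of the vertices of degree at most $\sqrt\theta\,|U|$ in $G[U]$.
Then $|U_1|\ge(1-2\sqrt\theta)|U|$. Lemma~\ref{lem:two}, with $U_1$ in the roles of
both $U$ and $U^*$ and with $X'=Z=\emptyset$, gives $q_S(G^c[U_1])\le2$. Any two
vertices outside $X\cup U_1$ have at least $(1-5\delta)|U|$ common neighbours in
$U_1$ in the graph $G^c$. We add these vertices in sets of size at most
$\lceil(1-6\delta)|U|\rceil$, using Corollary~\ref{cor:cluster}. By~\eqref{eq:p},
\begin{equation}\label{eq:outside}
q(G^c)\le\frac n{(1-6\delta)|U|}+3+p_{G^c}(X).
\end{equation}

\smallskip\noindent\emph{Step 3: the vertices of $X$.}
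Start with $X^*=X$. Let $Y$ be the set of vertices that have at least
$\delta|X^*|$ neighbours in $X^*$ in the graph $G^c$. Suppose that
$X^*\ne\emptyset$ and $|Y|\ge\delta s$. Choose $Y'\subseteq Y$ of size
$\lceil|X^*|^{1/2}\rceil$. Counting edges of $G^c$, at least $\delta|X^*|/2$
vertices of $X^*$ have at least $\delta|Y'|/2$ neighbours in $Y'$. By
Lemma~\ref{lem:drc}, the set of these vertices has $p_{G^c}=O(|X^*|^{1/2})$. Delete
it from $X^*$, recompute $Y$, and repeat. The size of $X^*$ decreases
geometrically, so when the process stops,
\[
p_{G^c}(X)\le|X^*|+O(\sqrt m).
\]

Suppose the final set has $|X^*|\ge1/\delta$. Then $|Y|<\delta s$, and any two
vertices of $U\setminus(X^*\cup Y)$ have at least $(1-2\delta)|X^*|$ common
neighbours in $X^*$ in the graph $G$. We cover in turn $V\setminus U$, $Y$, $X^*$
and the rest of $U$. Using~\eqref{eq:cheap}, we obtain
\[
s\le2\delta s+\delta s+O(n^{1/4})+\frac{|U|}{(1-3\delta)|X^*|}.
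\]
Hence $|X^*|\le|U|/((1-7\delta)s)$. In either case, \eqref{eq:outside} now gives
\[
q(G^c)\le\frac1{1-7\delta}\left(\frac n{|U|}+\frac{|U|}s\right)+O(\sqrt m).
\]
The expression in brackets is a convex function of $|U|\in[(1-2\delta)s,n]$. It is
at most $m/(1-2\delta)+1$ at both endpoints. Therefore
$q(G^c)\le m/(1-9\delta)+O(\sqrt m)$, and the result follows for small $\delta$.
\end{proof}

\section{Complements of graphs with \texorpdfstring{$q(G)$ linear in $|G|$}{linear q}}
\label{sec:linear}

A set of $x$ common neighbours allows $x$ vertices to share an eigenvalue. For the
sharp result we need $x+1$, and we gain the extra unit from the remaining edges of
the graph.

\begin{lemma}\label{lem:extra}
Let $x\ge1$, and let $V(G)$ be partitioned into sets $W_0,P_1,\dots,P_r$. Suppose
that for each $i$ there is a set $A_i\subseteq W_0$ with $|A_i|\ge x$, all of whose
vertices are adjacent to all vertices of $P_i$. Then
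\[
q(G)\le\sum_{i=1}^r\frac{|P_i|}{\max\{|A_i|,x+1\}}+O\bigl(x(r+1)(r+|W_0|)\bigr),
\]
with an absolute implicit constant.
\end{lemma}

\begin{proof}
For $u\in P_i$ write $A(u)=A_i$. Call $P_i$ and its vertices \emph{poor} if
$|A_i|=x$, and \emph{rich} otherwise.

\smallskip\noindent\emph{Step 1: helpers.}
In each poor part, the vertices with $N(u)=A(u)$, if there are any, are nonadjacent
copies of one another. Move one of them to $W_0$ and delete the others. Restoring
them at the end increases $q$ by at most $r$. So we may assume that every poor
vertex $u$ has a neighbour outside $A(u)$, and it suffices to bound $q_S(G)$.

Choose a maximal matching in the subgraph induced on the poor vertices. Give each
poor vertex $u$ a \emph{helper} $h(u)\in N(u)\setminus A(u)$, taking $h(u)$ to be
the partner of $u$ if $u$ is matched. By maximality, no helper is an unmatched poor
vertex.

The \emph{type} of $u$ records the part containing $u$, together with the part
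containing $h(u)$ if $h(u)\notin W_0$, or the vertex $h(u)$ itself if
$h(u)\in W_0$. Form $W_1$ by adding to $W_0$ one vertex of each type and its helper.
Then $|W_1|=O((r+1)(r+|W_0|))$.

Let $\pi=(A,a)$ range over the pairs with $A=A_i$ for a poor part $P_i$ and
$a\in A$. Let $R^\pi$ consist of $a$ and all vertices in those components of
$G[W_1\setminus A]$ that contain a neighbour of $a$. We claim that if $u$ is poor,
$A(u)=A$ and $z=h(u)$, then:
\begin{itemize}
\item[(F1)] if $z\notin W_0$, then $A(z)\setminus(A\setminus\{a\})$ is a nonempty
subset of $R^\pi$;
\item[(F2)] if $z\in W_1$, then $z\in R^\pi$.
\end{itemize}
Indeed, let $u_0$ be the chosen vertex of the same type as $u$, and let
$z_0=h(u_0)$. The path $a,u_0,z_0$ shows that $z_0\in R^\pi$. If $z\in W_0$, then
$z=z_0$. Otherwise $z_0$ is adjacent to all of $A(z)$, and
$|A(z)|>|A\setminus\{a\}|$. This proves (F1), and (F2) follows because $z$ is
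adjacent to all of $A(z)$.

\smallskip\noindent\emph{Step 2: the initial matrix.}
We will build matrices $B$ with the SSP on a growing set $W\supseteq W_1$ of
\emph{placed} vertices. The graph of $B$ will be a spanning subgraph of $G[W]$. For
$\pi=(A,a)$, let $y^\pi(\mu)\in\R^W$ be the vector of rational functions that equals
$e_a$ on $A$ and for which $(\mu I-B)y^\pi(\mu)$ vanishes outside $A$. Its
coordinates outside $A$ tend to $0$ as $\mu\to\infty$. We maintain two conditions,
for every $\pi=(A,a)$.
\begin{itemize}
\item[(I)] The functions $y^\pi_v$, for $v\in R^\pi$, are linearly independent.
\item[(II)] If $u$ is poor, $A(u)=A$ and $h(u)$ is placed, then
$y^\pi_{h(u)}\not\equiv0$.
\end{itemize}

We start from a generic matrix $B\in S(G[W_1])$. In the linear span of $S(G[W_1])$,
surjectivity of the map in the criterion for the SSP is a Zariski-open condition.
It holds at diagonal matrices with distinct entries, so $B$ has the SSP.

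On $R^\pi\setminus\{a\}$ we have $y^\pi(\mu)=(\mu I-B')^{-1}b$, where $B'$ is the
corresponding principal submatrix and $b$ is the corresponding part of column $a$.
So (I) holds if $b$ is a cyclic vector for $B'$, which is again a Zariski-open
condition. To see that it can hold, apply Theorem~\ref{thm:ms} to the components,
with disjoint spectra, and let $b$ have one nonzero entry in each component. Thus
$B$ satisfies (I), and (II) follows from (F2).

Both conditions are certified by finitely many nonzero determinants, evaluated at
fixed values of $\mu$. So they persist, for the vertices already placed, when $B$ is
replaced by a matrix sufficiently close to $B\oplus[\lambda]$. We always take $\tau$
small enough for this. It remains to check (II) for each newly placed vertex $z$.
For the new matrix $(b_{uv})$, row $z$ gives
\begin{equation}\label{eq:row}
(\mu-b_{zz})\,y^\pi_z(\mu)=\sum_{v\ne z}b_{zv}\,y^\pi_v(\mu).
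\end{equation}

\smallskip\noindent\emph{Step 3: two operations.}
Each of the following operations adds a single new eigenvalue $\lambda$, larger than
all previous ones.

(a) \emph{Place up to $|A_i|$ vertices of $P_i$, joining each to $A_i$ only.}
Add them one at a time by Lemma~\ref{lem:step}, with $N=A_i$. When the multiplicity
of $\lambda$ is $m$, let $\mathcal T$ contain $A_i$ and, if $m<|A_i|-1$, all the sets
$A_i\setminus\{a\}$. The $\lambda$-eigenspace then stays robust on $A_i$ for as long
as is needed, and it ends up determined on $A_i$. Condition (II) for each new vertex
follows from~\eqref{eq:row}, (F1) and (I), since $y^\pi$ vanishes on
$A\setminus\{a\}$.

(b) \emph{Place $x+1$ vertices of a poor part $P_i$, provided one of them, $u$, has
a helper $h=h(u)$ that is already placed.}
Let $B$ be the current matrix, on $W$, and put
\[
c(\lambda)=e_h-\sum_{a'\in A_i}y_h^{(A_i,a')}(\lambda)\,e_{a'} .
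\]
By (II), the support of $c(\lambda)$ is $A_i\cup\{h\}$ for all large $\lambda$.
Also $c(\lambda)\to e_h$ as $\lambda\to\infty$. Suppose that $u$ is itself the
helper of a vertex $u'$, and let $\pi=(A(u'),a)$. For all large $\lambda$,
\begin{equation}\label{eq:nonzero}
\sum_vc(\lambda)_v\,y^\pi_v\not\equiv0 .
\end{equation}
If $y_h^\pi\not\equiv0$, this holds because $c(\lambda)\to e_h$. If
$y_h^\pi\equiv0$, it holds by (F1) and (I). Fix $\lambda$ large enough for all of
these statements.

Place the $x$ vertices other than $u$ by operation (a), with the eigenvalue
$\lambda$. Let $E$ be the resulting $\lambda$-eigenspace, and let $\widetilde B$ be
the new principal submatrix on $W$, which is as close to $B$ as we wish. The new
vertices are joined only to $A_i$, so $(\lambda I-\widetilde B)y|_W$ vanishes
outside $A_i$ for every $y\in E$. Hence $y|_W$ is a combination of the vectors
$y^{(A_i,a')}(\lambda)$ computed from $\widetilde B$. It follows that the vector
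$\tilde c$, defined like $c(\lambda)$ but from $\widetilde B$, is orthogonal to $E$.
It is close to $c(\lambda)$ and has the same support, on which $E$ is determined.
So Lemma~\ref{lem:aug}, with $c=\tilde c$, places $u$ with the eigenvalue $\lambda$
and joins it to $A_i\cup\{h\}$. Condition (II) for $u$ follows
from~\eqref{eq:row}, \eqref{eq:nonzero} and Lemma~\ref{lem:aug}(1).

\smallskip\noindent\emph{Step 4: the order of the operations.}
First place the rich vertices by (a). This takes at most $|P_i|/|A_i|+1$ operations
for each rich part. Next place, one at a time, the at most $|W_1|$ unplaced matched
vertices whose partners lie in $W_1$.

Sort the remaining edges of the matching into at most $r^2$ groups
$u_1v_1,\dots,u_dv_d$, so that within a group all the $u_j$ lie in one part and all
the $v_j$ lie in one part. For each group, place $v_1$ by (a). Then apply (b)
successively to
\[
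\{u_1,\dots,u_{x+1}\},\quad\{v_2,\dots,v_{x+2}\},\quad
\{u_{x+2},\dots,u_{2x+2}\},\quad\{v_{x+3},\dots,v_{2x+3}\},\quad\dots
\]
The partner of the first vertex of each set has already been placed, since $x\ge1$.
At most $2x$ vertices of the group are left over, and we place them one at a time.

Now every helper is placed. So the remaining poor vertices can be placed $x+1$ at a
time by (b), with at most one further use of (a) for each part. The initial matrix
has at most $|W_1|$ distinct eigenvalues, and each operation adds one. Counting the
operations and applying Theorem~\ref{thm:ssp} gives the stated bound.
\end{proof}

\begin{proposition}\label{prop:linear}
Fix $\eps>0$ and an integer $k\ge2$. If $G$ has sufficiently large order $n$ and
$q(G)\ge(1+\eps)n/k$, then $q(G^c)\le k$.
\end{proposition}

\begin{proof}
Let $L=\lceil4k/\eps\rceil$. A \emph{cell} is a pair $(P,A)$ of sets of vertices
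such that every vertex of $P$ is adjacent in $G$ to every vertex of $A$. Starting
from the single cell $(V(G),\emptyset)$, treat each cell by the first of the
following rules that applies.
\begin{itemize}
\item If $|A|=L$, call the cell \emph{full}.
\item If $|P|<n^{0.9}$, call the cell \emph{small}.
\item If some $v\notin A$ has at least $\eta|P|$ neighbours in $P$, replace the cell
by $(P\cap N(v),A\cup\{v\})$ and $(P\setminus N(v),A)$, and treat these in turn.
\item Otherwise, call the cell \emph{stable}.
\end{itemize}
Each split reduces $|P|$ by a factor $1-\eta$ or better in the cell that keeps the
set $A$. So that cell is split at most $\eta^{-1}\log n$ times, and we finish with
at most $(1+\eta^{-1}\log n)^L=\tO(1)$ cells.

Let $X$ be the union of their sets $A$, so that $|X|=\tO(1)$. Remove the vertices of
$X$ from all the sets $P$. In a stable cell we now have $|P|\ge n^{0.9}/2$, and
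every vertex outside $A$ has at most $2\eta|P|$ neighbours in $P$. Let $W_0$ consist
of $X$ and the vertices of the small cells, so that $|W_0|=\tO(n^{0.9})$.

Let $U$ be the union of the sets $P$ of the stable cells. If $U\ne\emptyset$, choose
a stable cell $(U^*,A^*)$ for which $x=|A^*|$ is least; otherwise put $x=0$. We claim
that
\begin{equation}\label{eq:G}
q(G)\le\frac{|U|}{x+1}+\frac nL+o(n).
\end{equation}
For $x\ge1$ this is Lemma~\ref{lem:extra}, applied to the stable and full cells. For
$x=0$, apply that lemma to the full cells of $G[V(G)\setminus U]$ and then add the
vertices of $U$ one at a time. (The lemma is used here with the parameter $1$. As
$L\ge2$, all parts are rich, so its proof bounds $q_S$.)

By~\eqref{eq:G} and the hypothesis, $|U|\ge(x+1)(1+\eps/2)n/k$. In particular
$U\ne\emptyset$ and $x+1<k$, so $k'=k-x$ is at least $2$. Since
$(x+1)k'-k=x(k'-1)\ge0$, we obtain
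\[
k'|U|\ge(1+\eps/2)\,n .
\]

Let $Z=V(G)\setminus(U\cup X)$, and fix $0<\delta<1/10$ with
$(1-4\delta)(1+\eps/2)\ge1$. Then
\[
|Z|\le n-|U|\le(k'-1)(1-4\delta)|U|,
\]
so $Z$ can be partitioned into sets $Z_1,\dots,Z_{k'-1}$ of size at most
$(1-3\delta)|U|$. In $G$, every vertex outside $A^*$ has at most $2\eta|U^*|$
neighbours in $U^*$, and every vertex outside $X$ has at most $2\eta|U|$ neighbours
in $U$. Lemma~\ref{lem:two} therefore gives
\[
q_S\bigl(G^c[U\cup(X\setminus A^*)\cup Z_1]\bigr)\le2 .
\]
Any two vertices of $Z$ have at least $(1-4\eta)|U|$ common neighbours in $U$ in the
graph $G^c$. By Corollary~\ref{cor:cluster}, each of $Z_2,\dots,Z_{k'-1}$ costs at
most one more eigenvalue. So does each vertex of $A^*$. Hence
$q(G^c)\le2+(k'-2)+x=k$.
\end{proof}

\section{On the product inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Write $s=q(G)$ and $t=q(G^c)$, so that $t\le s\le n$.
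The inequality is trivial if $s<\sqrt n$ or $t\le2$.

Otherwise, Proposition~\ref{prop:large} gives $s(t-C)\le(1+\eps/3)n$, where $C$
depends only on $\eps$. Choose $t_0>C$ so that $(1+\eps/3)t\le(1+\eps)(t-C)$
whenever $t>t_0$. For such $t$ we have $st\le(1+\eps)n$. If $3\le t\le t_0$, then
$q(G^c)>t-1$, so Proposition~\ref{prop:linear} with $k=t-1$ gives
$s<(1+\eps)n/(t-1)$. Only finitely many values of $k$ are used, so a single $n_0$
suffices.
\end{proof}

The extremal graphs are obtained by deleting one edge from a join with a path. Such
joins are studied in~\cite{paths}.

\begin{proposition}\label{prop:example}
For $2\le t\le n-1$ there is a graph $G$ of order $n$ with $q(G^c)\ge t$ and
$q(G)\ge n/(t-1)$.
\end{proposition}

\begin{proof}
For $t=2$ take $G=P_n$. For $t\ge3$ put $x=t-2$. Let $G^c$ consist of a path
$a_1,\dots,a_x$, the complement of a path $b_1,\dots,b_{n-x}$, and the edge
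$\{a_x,b_1\}$. Then $a_1,\dots,a_x,b_1,b_3$ is the unique shortest path between its
ends in $G^c$, so $q(G^c)\ge x+2$. Deleting $a_1,\dots,a_x$ from $G$ leaves a path,
and every matrix of a path has simple eigenvalues. By interlacing, every eigenvalue
of a matrix in $S(G)$ has multiplicity at most $x+1$. Hence $q(G)\ge n/(x+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frontier}]
Theorem~\ref{thm:main} shows that $\min\{q(G),q(G^c)\}\le(1+o(1))\sqrt n$.
Proposition~\ref{prop:example} with $t=\lceil\sqrt n\rceil$ shows that this is
sharp.

Now let $2\le t\le\sqrt n$ and $q(G^c)\ge t$. If $q(G)\ge q(G^c)$, the theorem gives
$q(G)\le(1+o(1))n/(t-1)$. Otherwise $q(G)\le(1+o(1))\sqrt n$, which implies the same
bound. Proposition~\ref{prop:example} supplies the matching lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $n=|G|$. By symmetry we may assume that $s=q(G)\ge t=q(G^c)$. If $t\ge3$, then
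Theorem~\ref{thm:main} with $\eps=1/4$ gives
\[
st\le\tfrac32\,s(t-1)\le\tfrac{15}8\,n<2n .
\]
If $t\le2$, then $st\le2n$, and equality forces $s=n$, so that $G$ is a path.
Conversely, $q(P_n)\,q(P_n^c)=2n$ for $n\ge6$.
\end{proof}

\begin{remark}
If $s,t\ge2$, then $2(s+t)\le st+4$. So Corollary~\ref{cor:product}
implies~\eqref{eq:sum} for large graphs, the case $\min\{s,t\}=1$ being trivial.
Proposition~\ref{prop:linear} with $k=2$ explains more: once
$q(G)\ge(1/2+\eps)|G|$ and $|G|$ is large, we have $q(G^c)\le2$. By
Proposition~\ref{prop:example}, the constant $1/2$ cannot be lowered.
\end{remark}

\begin{remark}
We leave two questions open.
\begin{enumerate}
\item From which order onwards does Corollary~\ref{cor:product} hold? Some
threshold is needed, as $q(P_4)\,q(P_4^c)=16$.
\item Can the maximum in Corollary~\ref{cor:frontier} be written as $n/(t-1)+O(1)$?
Our proof loses a term $o(n/t)$.
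\end{enumerate}
\end{remark}

\end{document}
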